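\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Blow-ups and rationality under spectral Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that for every $\gamma>0$, however small, a strict lower bound on
  the first eigenvalue of $-\gamma\Delta+\Ric$ survives the blow-up of an
  arbitrary submanifold with complex normal bundle. This holds in the
  Riemannian and in the K\"ahler category. It follows that a compact K\"ahler
  surface has a K\"ahler metric of positive spectral Ricci curvature exactly
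  when it is rational, and that every rational projective manifold has a
  birational model with such a metric. We also deduce that the product of
  $S^2$ with any iterated blow-up of a closed Ricci positive manifold admits
  positive Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

By Yau's solution of the Calabi conjecture \cite{yau}, a compact complex
manifold has a K\"ahler metric of positive Ricci curvature if and only if it is
Fano. This condition is easily destroyed by a blow-up: the projective plane
loses it after nine points. Positive scalar curvature behaves in the opposite
way. It survives surgery in codimension at least three
\cite{gromov-lawson,schoen-yau} and also K\"ahler blow-ups \cite{brown}.

Spectral Ricci curvature bounds weaken the pointwise ones by means of a
Laplacian term with a coefficient $\gamma>0$. They arise from the stability
inequality, and for small $\gamma$ they retain many classical consequences of a
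Ricci bound. Examples are the Bonnet-Myers and Bishop-Gromov theorems
\cite{AX}, the two-ended splitting theorem \cite{APX,CMMR}, and the band width
estimates of Chai-Sun \cite{chai-sun}. We study which manifolds satisfy such a
bound when $\gamma$ is arbitrarily small.

We follow the conventions of \cite{chai-sun}. In particular, $\Ric_g$ without
arguments is the least eigenvalue of the Ricci tensor. It is a Lipschitz
function. Manifolds are connected unless they are centers of blow-ups.

\begin{definition}
  Let $(M,g)$ be a closed Riemannian manifold and $\gamma>0$. The spectral
  Ricci curvature associated with a smooth function $u>0$ is
  $-\gamma u^{-1}\Delta_g u+\Ric_g$. We set
  \begin{equation}\label{eq lambda}
    \lambda_\gamma(g)=\inf\Big\{\int_M(\gamma|\nabla\varphi|^2+\Ric_g\varphi^2):
    \int_M\varphi^2=1\Big\}.
  \end{equation}
\end{definition}

The inequality $\lambda_\gamma(g)>0$ holds if and only if the spectral Ricci
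curvature is positive for some $u$. Indeed, one can take for $u$ the first
eigenfunction of $-\gamma\Delta_g+V$, where $V$ is a smooth approximation of
$\Ric_g$. The condition becomes stronger as $\gamma$ decreases.

\subsection{Blow-ups}

Let $N\subset M$ be a closed submanifold whose normal bundle $\nu$ has a complex
structure of rank $m\geqslant2$. The \textit{blow-up} $\pi:\hat M\to M$ along
$N$ is obtained by replacing a tubular neighborhood of $N$ by a neighborhood of
the zero section of the tautological line bundle over $\mathbb{P}(\nu)$. For
complex submanifolds this is the usual blow-up. Our main result is the
following.

\begin{theorem}\label{thm main}
  Let $(M^n,g)$ be a closed Riemannian manifold and let $N$, $\hat M$ be as
  above. For every $\gamma>0$ and $\varepsilon>0$, there is a metric $\hat g$
  on $\hat M$ which equals $\pi^*g$ outside the preimage of the
  $\varepsilon$-neighborhood of $N$ and satisfies
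  \[
    \lambda_\gamma(\hat g)>\lambda_\gamma(g)-\varepsilon .
  \]
  If $(M,g)$ is K\"ahler and $N$ is a complex submanifold, then $\hat g$ can be
  chosen to be K\"ahler.
\end{theorem}

No assumption is made on the topology, the size or the curvature of $N$, and
the theorem can be iterated.

The closest earlier result is due to Antonelli-Xu \cite{AX-sum}. They show that
strict spectral Ricci bounds are preserved under connected sums for
$\gamma>\tfrac{4}{n-1}$, and that this range is sharp. Theorem \ref{thm main}
has no threshold. In particular it applies in the range $\gamma<\tfrac4{n-1}$
of the Bonnet-Myers and splitting theorems, where the general connected sum
construction is unavailable. For pointwise Ricci curvature, Perelman
\cite{perelman} glued copies of $\mathbb{CP}^2$ to a specially designed
$4$-sphere, and connected sums with positive Bakry-\'Emery curvature are
studied in \cite{reiser-tripaldi}.

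The strategy is as follows. The blow-up of $\mathbb{C}^m$ at the origin has a
K\"ahler metric with $\Ric\geqslant0$ which is asymptotic to a cone of small
volume. By the Bishop-Gromov inequality, this cone cannot be opened up to
Euclidean space with $\Ric\geqslant0$. We open it over a very large number of
scales, at the cost of a Ricci curvature bounded below by $-\eta r^{-2}$ with
$\eta$ as small as we wish. This model is then inserted in the normal
directions to $N$. The main estimate is a Hardy inequality on $\hat M$ whose
constant is independent of both $\eta$ and the gluing scale. It lets the
gradient term in \eqref{eq lambda} absorb the negative curvature for any fixed
$\gamma>0$. The model uses the ansatz of Calabi \cite{calabi}. Slowly varying
cones were used for Ricci curvature by Perelman \cite{perelman} and
Colding-Naber \cite{colding-naber}, and the gluing of K\"ahler potentials along
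a submanifold is in the spirit of \cite{seyyedali-szekelyhidi,brown}.

\subsection{Rational manifolds}

\begin{definition}
  A compact complex manifold is spectrally Fano if for every $\gamma>0$ it has
  a K\"ahler metric $g$ with $\lambda_\gamma(g)>0$.
\end{definition}

The metric may depend on $\gamma$. A single metric that works for all $\gamma$
has $\Ric_g\geqslant0$. In complex dimension two we obtain a complete
classification, and the answer does not depend on $\gamma$.

\begin{theorem}\label{thm surfaces}
  For a compact complex surface $X$, the following are equivalent:
  \begin{enumerate}[(a)]
    \item $X$ is rational;
    \item $X$ is spectrally Fano;
    \item $X$ has a K\"ahler metric with $\lambda_\gamma(g)>0$ for some
      $\gamma>0$;
    \item $X$ has a K\"ahler metric with $\int_X\Ric_g>0$.
  \end{enumerate}
\end{theorem}

Recall that positive Ricci curvature selects only the del Pezzo surfaces, while
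positive scalar curvature also allows ruled surfaces of every genus, see
\cite{hitchin,brown}. In higher dimensions we have the following.

\begin{theorem}\label{thm rational}
  Every manifold obtained from a Fano manifold by finitely many blow-ups with
  smooth complex centers is spectrally Fano. In particular, every rational
  (resp. unirational) projective manifold is the image of a spectrally Fano
  manifold under a birational (resp. generically finite) morphism.
\end{theorem}

In the other direction, a K\"ahler manifold with $\lambda_\gamma(g)>0$ is
projective and rationally connected. This is essentially known
\cite{CDP,LZZ}, see also \cite{bei}, and we recall the argument in Proposition
\ref{prop rc}. So the existence of a spectrally Fano birational model is a
curvature condition lying between rationality and rational connectedness.

\begin{remark}
  Fano manifolds of a given dimension form finitely many deformation families
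  \cite{KMM}. Nothing of this kind holds for $\gamma>0$. Any projective
  manifold $Y$ of dimension $d\geqslant1$ embeds in $\mathbb{CP}^{2d+1}$. The
  blow-up along $Y$ is spectrally Fano, and its cohomology contains that of $Y$
  as a direct summand, with degrees shifted by two.
\end{remark}

\subsection{Applications to pointwise curvature}

Because $\gamma$ is arbitrary, Theorem \ref{thm main} has consequences which do
not involve spectral conditions.

\begin{theorem}\label{thm pointwise}
  Let $M^n$ be a closed manifold which admits positive Ricci curvature, and let
  $X$ be obtained from $M$ by finitely many blow-ups along submanifolds with
  complex normal bundles.
  \begin{enumerate}[(a)]
    \item For every real number $k>0$, there are a metric $\tilde g$ and a
      function $\psi$ on $X$ with
      $\Ric_{\tilde g}(\cdot,\cdot)+\nabla^2\psi-\tfrac1k\,\dd\psi\otimes\dd\psi>0$.
    \item For every integer $k\geqslant2$, the manifold $X\times S^k$ admits a
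      metric of positive Ricci curvature.
  \end{enumerate}
\end{theorem}

Thus $X$ has positive Bakry-\'Emery curvature for every effective dimension
$n+k>n$. The theorem covers all iterated algebraic or symplectic blow-ups of
$\mathbb{CP}^d$. By the Bonnet-Myers theorem, $S^2$ cannot be replaced by
$S^1$.

\begin{remark}
  Two larger questions are not settled here. We do not prove that $X$ itself
  admits positive Ricci curvature in Theorem \ref{thm pointwise}. In complex
  dimension at least three, we do not know whether every rationally connected
  manifold has a spectrally Fano model.
\end{remark}

The article is organized as follows:

In Section \ref{sec model}, we construct the model metric.

In Section \ref{sec blowup}, we glue in the model, establish the uniform Hardy
inequality and prove Theorem \ref{thm main}.

In Section \ref{sec kahler}, we prove Theorems \ref{thm surfaces} and
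\ref{thm rational}.

In Section \ref{sec pointwise}, we prove Theorem \ref{thm pointwise}.

In Appendix \ref{app calabi}, we compute the curvature of the Calabi metrics.

\section{The model metric}\label{sec model}

\subsection{Calabi metrics}

Write the round metric of $S^{2m-1}$ as $\sigma^2+g_{FS}$. Here $\sigma$ is the
standard contact form and $g_{FS}$ is the Fubini-Study metric of
$\mathbb{CP}^{m-1}$. For a positive function $P$ of a variable $f>0$, set
\begin{equation}\label{eq calabi}
  g_P=\frac{\dd f^2}{P}+f^2P\,\sigma^2+f^2g_{FS},\qquad
  \Theta=2m(1-P)-fP'.
\end{equation}
We regard $g_P$ as a metric on a subset of $\mathbb{C}^m\setminus\{0\}$ by
putting
\begin{equation}\label{eq s}
  |z|=e^s,\qquad \dd s=\frac{\dd f}{fP}.
\end{equation}
The following standard facts are verified in Appendix \ref{app calabi}.

\begin{lemma}\label{lm calabi}
  The metric $g_P$ is K\"ahler, with K\"ahler form
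  $\tfrac i2\partial\bar\partial\,\Phi(|z|^2)$ where $t\Phi'(t)=f^2$. Its
  volume form is $f^{2m-1}\dd f\wedge\dd\mathrm{vol}_{S^{2m-1}}$. The
  eigenvalues of its Ricci tensor are $\Theta'/(2f)$ and $\Theta/f^2$.
\end{lemma}

\subsection{Opening the cone}

Let $m\geqslant2$ and let $F$ be the blow-up of $\mathbb{C}^m$ at the origin.

\begin{lemma}\label{lm model}
  Let $L\geqslant1$ and $R=e^{2L}$. There are a $U(m)$-invariant K\"ahler
  metric $g_F$ on $F$ and two functions $f\geqslant1$ and $H$ with the
  following properties. Both functions are smooth functions of
  $|z|^2\in[0,\infty)$, and $f$ is increasing.
  \begin{enumerate}[(a)]
    \item Off the exceptional divisor, the K\"ahler form is
      $\tfrac i2\partial\bar\partial(|z|^2+\Psi(|z|^2))$. Here $\Psi(t)=0$ for
      $t\geqslant R^2$, and $\Psi(t)-\log t$ is smooth on $[0,\infty)$.
    \item For $|z|\geqslant R$, we have $f=|z|$ and
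      $\dd H/\dd f=(1-f^{2-2m})/f$.
    \item $\Ric_{g_F}\geqslant-C_mL^{-1}f^{-2}$, where $C_m$ depends only on
      $m$.
    \item $\Delta H=(2m-2)f^{-2}$ and $|\nabla H|^2\leqslant mf^{-2}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix a smooth non-decreasing function $b$ with $b=0$ on $(-\infty,1]$ and
  $b=1$ on $[2,\infty)$. For $f\geqslant1$, set
  \[
    P_0=\tfrac1m(1-f^{-2m}),\qquad \beta=b(L^{-1}\log f),\qquad
    P=(1-\beta)P_0+\beta .
  \]
  Then $P\geqslant P_0$, and $P=1$ for $f\geqslant R$. We take $g_F=g_P$, and
  we fix the constant of integration in \eqref{eq s} so that $f=|z|$ for
  $f\geqslant R$.

  For $f\leqslant e^L$ we have $P=P_0$, so \eqref{eq s} gives
  $\tfrac{\dd}{\dd s}f^{2m}=2(f^{2m}-1)$. Hence $f^{2m}=1+c|z|^2$ in this
  region, for some $c>0$. Thus $f$ is smooth in $t=|z|^2$, and
  $t\Phi'(t)=(1+ct)^{1/m}$ near $t=0$. Up to a constant, $\Phi(t)-\log t$ is
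  then a smooth function of the form $\tfrac cm t+O(t^2)$. The form
  $\tfrac i2\partial\bar\partial\log|z|^2$ extends to $F$ as the pull-back of
  the Fubini-Study form, and the term $\tfrac cm|z|^2$ gives positivity in the
  direction normal to the exceptional divisor. So $g_F$ is a smooth K\"ahler
  metric on $F$. For $t\geqslant R^2$ we have $\Phi'=1$, and we normalize
  $\Phi(t)=t$ there. Setting $\Psi=\Phi-t$ gives (a).

  We have $2m(1-P_0)-fP_0'=2m-2$. Therefore
  \begin{align*}
    \Theta&=(2m-2)(1-\beta)-(1-P_0)f\beta',\\
    f\Theta'&=-(2m-2)f\beta'+2f^{-2m}f\beta'-(1-P_0)f(f\beta')'.
  \end{align*}
  Since $f\beta'=b'/L$ and $f(f\beta')'=b''/L^2$, both $\Theta$ and $f\Theta'$
  are at least $-C_m/L$. Lemma \ref{lm calabi} now gives (c).

  Define $H$ by
  \[
    P\,\frac{\dd H}{\dd f}=\frac{1-f^{2-2m}}{f}.
  \]
  Both $P$ and the right hand side have a simple zero at $f=1$. Hence $H$ is
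  smooth on $[1,\infty)$ as a function of $f$, and (b) holds. By the formula
  for the volume form,
  \[
    \Delta H=f^{1-2m}(f^{2m-1}PH')'=f^{1-2m}(f^{2m-2}-1)'=(2m-2)f^{-2}.
  \]
  Finally $P\geqslant P_0\geqslant\tfrac1m(1-f^{2-2m})$, so
  \[
    |\nabla H|^2=P(H')^2=\frac{(1-f^{2-2m})^2}{f^2P}\leqslant\frac m{f^2}.
    \qedhere
  \]
\end{proof}

The constants in (d) do not depend on $L$, while the negative part of the
curvature in (c) tends to zero with $1/L$. The proof of Theorem \ref{thm main}
rests on this contrast.

\section{Spectral Ricci curvature of blow-ups}\label{sec blowup}

Let $(M,g)$ and $N$ be as in Theorem \ref{thm main}. Treating one component at
a time, we may assume that $N$ is connected. We identify $M\setminus N$ with
its preimage in $\hat M$.

\subsection{Gluing}

We first choose a function $r\geqslant0$ near $N$ such that $r^2$ is smooth and
\begin{equation}\label{eq r}
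  r^2=\operatorname{dist}(\cdot,N)^2+O(\operatorname{dist}(\cdot,N)^3).
\end{equation}
In the Riemannian case, $r$ is the distance to $N$.

In the K\"ahler case, cover $N$ by finitely many holomorphic charts $(z,y)$
with $N=\{z=0\}$. In each chart take the function
$\sum h_{j\bar l}(y)z_j\bar z_l$, where $h(y)$ is the quotient metric on
$TM|_N/TN$ in the frame $\partial/\partial z_j$. We define $r^2$ by patching
these functions with a partition of unity. The $z$-coordinates of two charts
differ locally by multiplication with an invertible holomorphic matrix. Hence
in any such chart
\begin{equation}\label{eq hermitian}
  r^2=\sum_{j,l}h_{j\bar l}(z,y)z_j\bar z_l
\end{equation}
for a smooth Hermitian matrix $h(z,y)$, and $h(0,y)$ is the quotient metric.
This gives \eqref{eq r}.

In both cases, \eqref{eq r} implies $\Delta_g r^2=4m+O(r)$ and
$|\nabla r^2|^2=4r^2+O(r^3)$. Therefore
\begin{equation}\label{eq laplace r}
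  |\nabla r|^2=1+O(r),\qquad \Delta_g r=\frac{2m-1}{r}+O(1).
\end{equation}
A set such as $\{r\geqslant a\}$ is understood to include the points far from
$N$.

\begin{proposition}\label{prop glue}
  Fix $L\geqslant1$, and let $R$ and $g_F$ be as in Lemma \ref{lm model}. For
  small $\tau>0$, there are metrics $g_\tau$ on $\hat M$, K\"ahler in the
  K\"ahler case, with the following properties.
  \begin{enumerate}[(a)]
    \item $g_\tau=g$ on $\{r\geqslant2\tau R\}$.
    \item The set $\{r\leqslant2\tau R\}\subset\hat M$ is covered by charts
      modelled on
      \[
        \{|z|\leqslant3R,\ |y|\leqslant3R\}\subset F\times\mathbb{R}^{n-2m}.
      \]
      As $\tau\to0$, uniformly over these charts and in $C^\infty$,
      \[
        \tau^{-2}g_\tau\to g_F+\dd y^2,\qquad \tau^{-2}r^2\to|z|^2 .
      \]
  \end{enumerate}
\end{proposition}

\begin{proof}
  In both cases we use coordinates $(z,y)$ centered at a point $p\in N$ in
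  which $N=\{z=0\}$ and $g(p)$ is Euclidean. We lift them to the blow-up and
  substitute $(\tau z,\tau y)$ for $(z,y)$. As $p$ runs through $N$, the
  resulting charts cover $\{r\leqslant2\tau R\}$ for small $\tau$. All
  estimates are uniform in $p$ by the compactness of $N$.

  \textbf{I}. The Riemannian case. After a homotopy, which does not change the
  diffeomorphism type of $\hat M$, the complex structure of $\nu$ is
  orthogonal. Choose a unitary connection, and identify a neighborhood of $N$
  with a disc bundle in $\nu$ by the normal exponential map. Let $g^0$ be the
  connection metric on $\nu$ with base $g|_N$ and Euclidean fibers. The smooth
  tensor $g-g^0$ vanishes along $N$.

  Since $g_F$ is $U(m)$-invariant, the fiberwise blow-up of $\nu$ has a
  connection metric $g^\tau$ with the same base and connection, whose fiber
  metric is the pull-back of $\tau^2g_F$ by $z\mapsto z/\tau$. By Lemma
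  \ref{lm model}(a), $g^\tau=g^0$ for $r\geqslant\tau R$. Let $\theta$ be a
  smooth function with values in $[0,1]$ which is $0$ near $(-\infty,1]$ and
  $1$ near $[2,\infty)$. We define
  \[
    g_\tau=g^\tau+\theta\big(r/(\tau R)\big)(g-g^0)
  \]
  on $\{r\leqslant2\tau R\}$, and $g_\tau=g$ elsewhere.

  Take normal coordinates $y$ on $N$ and a local unitary frame of $\nu$, with
  connection form $\sum A_j(y)\dd y^j$. In the rescaled chart, the base metric
  converges to $\dd y^2$. The connection form becomes
  $\tau\sum A_j(\tau y)\dd y^j$, which tends to zero. Hence
  $\tau^{-2}g^\tau\to g_F+\dd y^2$. The rescaled tensor $\tau^{-2}(g-g^0)$
  tends to zero in $C^\infty$ because $g-g^0$ vanishes at $p$. Finally
  $\tau^{-2}r^2=|z|^2$. This proves (b).

  \textbf{II}. The K\"ahler case. Let $\omega$ be the K\"ahler form of $g$. Off
  the exceptional divisor, set
  \[
    \omega_\tau=\omega+\tfrac i2\partial\bar\partial
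    \big(\tau^2\Psi(r^2/\tau^2)\big).
  \]
  This equals $\omega$ for $r\geqslant\tau R$. We use holomorphic coordinates,
  normalized at $p$ by a linear change preserving $\{z=0\}$. Then $h(0,0)$ is
  the identity in \eqref{eq hermitian}. In the rescaled chart,
  \[
    \tau^{-2}r^2=|z|^2k_\tau,\qquad
    k_\tau=\sum_{j,l}h_{j\bar l}(\tau z,\tau y)\frac{z_j\bar z_l}{|z|^2}.
  \]
  The functions $z_j\bar z_l/|z|^2$ are smooth on $F$. Hence $k_\tau$ is smooth
  on the blow-up and $k_\tau\to1$ in $C^\infty$. Write $\Psi=\log+\Psi_0$ with
  $\Psi_0$ smooth on $[0,\infty)$. Then
  \[
    \Psi(|z|^2k_\tau)-\Psi(|z|^2)
    =\log k_\tau+\Psi_0(|z|^2k_\tau)-\Psi_0(|z|^2)
  \]
  is smooth on the blow-up and tends to zero in $C^\infty$. Also
  $\tau^{-2}\pi^*\omega$ converges to the pull-back of the Euclidean form. By
  Lemma \ref{lm model}(a), $\omega_\tau$ extends smoothly across the
  exceptional divisor, and $\tau^{-2}\omega_\tau$ converges to the K\"ahler
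  form of $g_F+\dd y^2$. In particular $\omega_\tau$ is positive for small
  $\tau$, and (b) holds.
\end{proof}

\subsection{A uniform Hardy inequality}

In this subsection we view $f$ and $H$ as functions of $|z|$. For a small
number $\delta>0$ chosen below, and for $4\tau R<\delta$, define
\[
  \varrho=\tau f(r/\tau)\ \text{ on }\{r\leqslant\delta\},\qquad
  \varrho=\delta\ \text{ on }\{r\geqslant\delta\}.
\]
Thus $\varrho=r$ for $\tau R\leqslant r\leqslant\delta$, and
$\tau\leqslant\varrho\leqslant\tau R$ for $r\leqslant\tau R$.

\begin{lemma}\label{lm hardy}
  There are constants $\delta,C_0>0$, depending only on $(M,g)$, $N$ and $r$,
  with the following property. For every $L\geqslant1$ there is $\tau_L>0$ such
  that for $\tau<\tau_L$,
  \begin{equation}\label{eq ricci tau}
    \Ric_{g_\tau}\geqslant-\frac{2C_m}{L\varrho^2}\quad
    \text{on }\{r\leqslant2\tau R\},
  \end{equation}
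  and every Lipschitz function $\varphi$ on $(\hat M,g_\tau)$ satisfies
  \begin{equation}\label{eq hardy}
    \int_{\hat M}\frac{\varphi^2}{\varrho^2}
    \leqslant C_0\int_{\hat M}(|\nabla\varphi|^2+\varphi^2).
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $L$. The bound \eqref{eq ricci tau} follows from Proposition
  \ref{prop glue}(b) and Lemma \ref{lm model}(c), since $f$ is bounded on the
  charts.

  Let $H_\tau=H(r/\tau)$, which is smooth on $\{r\leqslant\delta\}\subset\hat M$.
  We claim that $\delta$ can be chosen independently of $L$ so that, for small
  $\tau$,
  \begin{equation}\label{eq H tau}
    \Delta_{g_\tau}H_\tau\geqslant\varrho^{-2},\qquad
    |\nabla H_\tau|^2\leqslant4m\varrho^{-2}\qquad
    \text{on }\{r\leqslant\delta\}.
  \end{equation}
  On $\{r\leqslant2\tau R\}$, this follows from Proposition \ref{prop glue}(b)
  and Lemma \ref{lm model}(d), because $2m-2\geqslant2$. On
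  $\{2\tau R\leqslant r\leqslant\delta\}$, the metric is $g$, and Lemma
  \ref{lm model}(b) gives
  \[
    \frac{\dd H_\tau}{\dd r}=\frac{1-(\tau/r)^{2m-2}}{r}\in\Big[0,\frac1r\Big],
    \qquad \Big|\frac{\dd^2H_\tau}{\dd r^2}\Big|\leqslant\frac{2m}{r^2}.
  \]
  By \eqref{eq laplace r}, in this region
  \[
    \Delta_gH_\tau=\frac{2m-2}{r^2}+O(r^{-1}),\qquad
    |\nabla H_\tau|^2\leqslant\frac{1+O(r)}{r^2},
  \]
  with constants independent of $L$ and $\tau$. This proves the claim. We also
  take $\delta$ so small that $|\nabla r|_g^2\leqslant2$ for
  $0<r\leqslant\delta$.

  If $\xi$ is supported in $\{r<\delta\}$, then \eqref{eq H tau} and
  integration by parts give
  \[
    \int\frac{\xi^2}{\varrho^2}\leqslant\int\xi^2\Delta H_\tau
    =-2\int\xi\langle\nabla\xi,\nabla H_\tau\rangle
    \leqslant4\sqrt m\Big(\int\frac{\xi^2}{\varrho^2}\Big)^{1/2}
    \Big(\int|\nabla\xi|^2\Big)^{1/2}.
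  \]
  Hence $\int\xi^2\varrho^{-2}\leqslant16m\int|\nabla\xi|^2$. We apply this to
  $\xi=\zeta\varphi$, where $\zeta$ is a fixed cutoff function supported in
  $\{r<\delta\}$ and equal to $1$ on $\{r\leqslant\delta/2\}$. Since
  $\varrho\geqslant\delta/2$ on $\{r\geqslant\delta/2\}$, we obtain
  \eqref{eq hardy}.
\end{proof}

\subsection{The spectral estimate}

\begin{proof}[Proof of Theorem \ref{thm main}]
  Set $\lambda=\lambda_\gamma(g)$ and $K=\max_M|\Ric_g|$, so that
  $|\lambda|\leqslant K$. Below, $C$ denotes constants which depend on $\gamma$,
  $(M,g)$, $N$ and $r$, but not on $L$ or $\tau$. Given $L\geqslant1$, we take
  $\tau<\tau_L$ so small that
  \[
    a:=2\tau Re^L\leqslant\min\{\delta,L^{-1/2}\}
  \]
  and $U:=\{r<a\}$ lies over the $\varepsilon$-neighborhood of $N$. Since
  $\varrho\leqslant a$ on $U$, the indicator function of $U$ satisfies
  \begin{equation}\label{eq indicator}
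    \mathbf 1_U\leqslant\frac1{L\varrho^2}.
  \end{equation}
  We will show that $\lambda_\gamma(g_\tau)\geqslant\lambda-C/L$ for large $L$.
  We may assume that $\lambda_\gamma(g_\tau)\leqslant\lambda$.

  Let $\varphi$ be the first eigenfunction on $(\hat M,g_\tau)$, normalized by
  $\int\varphi^2=1$, and set
  \[
    D=\int|\nabla\varphi|^2,\qquad E=\int\varphi^2\varrho^{-2}.
  \]
  By \eqref{eq ricci tau} and \eqref{eq hardy},
  \[
    K\geqslant\lambda_\gamma(g_\tau)\geqslant\gamma D-K-\frac{2C_m}{L}E
    \geqslant\gamma D-K-\frac{2C_mC_0}{L}(D+1).
  \]
  For $L\geqslant4C_mC_0/\gamma$, this and \eqref{eq hardy} give
  \begin{equation}\label{eq DE}
    D+E\leqslant C .
  \end{equation}

  Let $\chi$ be $0$ on $\{r\leqslant2\tau R\}$, be $1$ outside $U$, and equal
  $L^{-1}\log(r/(2\tau R))$ in between. Then
  $|\nabla\chi|^2\leqslant2L^{-2}\varrho^{-2}$. The function $\chi\varphi$ is
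  supported where $g_\tau=g$, so it is a test function on $M$:
  \begin{equation}\label{eq test}
    \lambda\int\chi^2\varphi^2\leqslant
    \gamma\int|\nabla(\chi\varphi)|^2+\int\Ric_g\chi^2\varphi^2 .
  \end{equation}
  We compare the three terms with the corresponding terms for $\varphi$. First,
  \eqref{eq indicator} gives
  \[
    \lambda\chi^2\geqslant\lambda-\frac{K}{L\varrho^2}.
  \]
  Second, by Young's inequality,
  \[
    |\nabla(\chi\varphi)|^2\leqslant(1+L^{-1})|\nabla\varphi|^2
    +(1+L)|\nabla\chi|^2\varphi^2
    \leqslant(1+L^{-1})|\nabla\varphi|^2+\frac{4\varphi^2}{L\varrho^2}.
  \]
  Third,
  \[
    \Ric_g\chi^2\leqslant\Ric_{g_\tau}+\frac{K+2C_m}{L\varrho^2}.
  \]
  Indeed, this is \eqref{eq ricci tau} on $\{r\leqslant2\tau R\}$, where the
  left hand side is zero. Elsewhere $g_\tau=g$, and it follows from
  \eqref{eq indicator}. Inserting these bounds in \eqref{eq test} and using
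  \eqref{eq DE}, we obtain
  \[
    \lambda\leqslant\lambda_\gamma(g_\tau)+\frac CL(D+E)
    \leqslant\lambda_\gamma(g_\tau)+\frac CL .
  \]
  It remains to choose $L$ with $C/L<\varepsilon$ and to set $\hat g=g_\tau$.
\end{proof}

\section{Spectrally Fano manifolds}\label{sec kahler}

\subsection{Rational manifolds and rational connectedness}

\begin{proof}[Proof of Theorem \ref{thm rational}]
  A Fano manifold has a K\"ahler metric of positive Ricci curvature by
  \cite{yau}, so it is spectrally Fano. Blowing up a divisor changes nothing.
  By Theorem \ref{thm main}, a blow-up with a smooth center of higher
  codimension preserves the property.

  Now let $\mathbb{CP}^d\dashrightarrow Y$ be a birational (resp. generically
  finite and dominant) map. By Hironaka's elimination of indeterminacy
  \cite{hironaka}, it becomes a morphism after finitely many blow-ups of
  $\mathbb{CP}^d$ with smooth centers.
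\end{proof}

Taking $\varphi$ constant in \eqref{eq lambda} shows that $\lambda_\gamma(g)>0$
implies $\int\Ric_g>0$. The next result is the Bochner argument of
\cite{CDP,LZZ}.

\begin{proposition}\label{prop rc}
  Let $(X,g)$ be a compact K\"ahler manifold with $\int_X\Ric_g>0$. Then
  $H^0(X,(\Omega^1_X)^{\otimes k})=0$ for all $k\geqslant1$, and $X$ is
  projective and rationally connected.
\end{proposition}

\begin{proof}
  Let $\mu>0$ be the mean value of $\Ric_g$, and let $v\in C^2(X)$ solve
  $\Delta_gv=\Ric_g-\mu$. Let $A$ be a Hermitian holomorphic line bundle, and
  let $\alpha\not\equiv0$ be a holomorphic section of
  $(\Omega_X^1)^{\otimes k}\otimes A^{\otimes l}$ with $l\geqslant0$. Where
  $\alpha\neq0$, the Bochner formula for holomorphic sections gives
  \[
    \Delta_g\log|\alpha|\geqslant k\Ric_g-c_Al,
  \]
  with $c_A$ depending only on $g$ and the curvature of $A$. At a maximum point
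  of $\log|\alpha|-kv$ we obtain $k\mu\leqslant c_Al$.

  The case $l=0$ gives the first assertion. In particular $h^{2,0}(X)=0$, so
  $X$ is projective by Kodaira's theorem. Now take $A$ ample. By
  \cite[Criterion 1.1]{CDP}, a projective manifold is rationally connected if
  there is $C>0$ such that
  $H^0(X,(\Omega^1_X)^{\otimes k}\otimes A^{\otimes l})=0$ for all positive
  integers $k,l$ with $k\geqslant Cl$. We have just verified this condition.
\end{proof}

\subsection{Hirzebruch surfaces}

The surfaces $\mathbb{F}_k=\mathbb{P}(\mathcal O\oplus\mathcal O(k))$ with
$k\geqslant2$ are not blow-ups of Fano surfaces, and they need a separate
argument. Here we confine the negative curvature to a thin tube around the
negative section.

\begin{lemma}\label{lm hirzebruch}
  The surface $\mathbb{F}_k$ is spectrally Fano for every $k\geqslant2$.
\end{lemma}

\begin{proof}
  We use the metrics \eqref{eq calabi} with $m=2$ on
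  $(1,2)\times S^3/\mathbb{Z}_k$. By Appendix \ref{app calabi}, $g_P$ extends to
  a K\"ahler metric on $\mathbb{F}_k$ if $P$ is smooth on $[1,2]$, positive on
  $(1,2)$, and
  \begin{equation}\label{eq boundary}
    P(1)=P(2)=0,\qquad P'(1)=2k,\qquad 2P'(2)=-2k .
  \end{equation}
  We prescribe $\Theta$ and recover $P$ from \eqref{eq calabi} by
  \begin{equation}\label{eq P from Theta}
    P(f)=f^{-4}\int_1^fx^3(4-\Theta(x))\,\dd x .
  \end{equation}
  Let $\langle\cdot\rangle$ be the mean value on $[1,2]$ with respect to
  $f^3\dd f$. Then \eqref{eq boundary} is equivalent to
  \begin{equation}\label{eq Theta conditions}
    \Theta(1)=4-2k,\qquad\Theta(2)=4+2k,\qquad\langle\Theta\rangle=4 .
  \end{equation}
  If in addition $\Theta$ is increasing, then $f^4P$ first increases and then
  decreases, so $P>0$ on $(1,2)$.

  For $p\geqslant2$, the function
  \[
    \Theta_0=4+2k\,\frac{f^p-\langle f^p\rangle}{2^p-\langle f^p\rangle}
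    =:b_0+a_0f^p
  \]
  has $a_0>0$ and satisfies the last two conditions in
  \eqref{eq Theta conditions}. As $p\to\infty$, the mean $\langle f^p\rangle$ is
  comparable to $2^p/p$. So we can fix $p$ with
  $0<\Theta_0(1)<\Theta_0(3/2)<4$.

  For small $\eta>0$, let $\zeta_\eta\geqslant0$ be a smooth non-increasing
  function on $[1,2]$ with $\zeta_\eta(1)=1$ and support in $[1,1+\eta]$. We
  take
  \[
    \Theta=b+af^p-A\zeta_\eta .
  \]
  The conditions \eqref{eq Theta conditions} form a linear system for
  $(a,b,A)$. This system is invertible when $\langle\zeta_\eta\rangle$ is
  replaced by its limit $0$. So it has a solution for small $\eta$, and
  \[
    (a,b,A)\to(a_0,b_0,\Theta_0(1)-4+2k)\quad\text{as }\eta\to0 .
  \]
  In particular $a>0$ and $A>0$. Hence there is $c>0$, independent of small
  $\eta$, such that
  \[
    \Theta'\geqslant4c\ \text{ on }[1,2],\qquad
    \Theta\geqslant4c\ \text{ on }[1+\eta,2],\qquad
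    4-\Theta\geqslant6c\ \text{ on }[1,\tfrac32].
  \]
  Also $\Theta\geqslant4-2k$ everywhere. By Lemma \ref{lm calabi} and
  \eqref{eq P from Theta},
  \begin{equation}\label{eq hirzebruch bounds}
    \Ric_{g_P}\geqslant c-(c+2k)\mathbf 1_{[1,1+\eta]},\qquad
    P\geqslant c(f-1)\ \text{ on }[1,\tfrac32].
  \end{equation}

  The first eigenfunction $\varphi$ of $-\gamma\Delta+\Ric_{g_P}$ is
  $U(2)$-invariant, so it is a function of $f$. Normalize it by
  $\int_1^2\varphi^2f^3\dd f=1$, and let $D=\int_1^2P(\varphi')^2f^3\dd f$. For
  $1<x\leqslant1+\eta$ and $\tfrac54\leqslant y\leqslant\tfrac32$, the
  Cauchy-Schwarz inequality and \eqref{eq hirzebruch bounds} give
  \[
    \varphi(x)^2\leqslant2\varphi(y)^2+\frac{2D}{c}\log\frac1{x-1}.
  \]
  Averaging in $y$ and integrating in $x$, we find
  \[
    \int_1^{1+\eta}\varphi^2f^3\dd f\leqslant C\eta\log(1/\eta)(1+D),
  \]
  with $C$ independent of $\eta$. Consequently
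  \[
    \lambda_\gamma(g_P)\geqslant\gamma D+c-C(c+2k)\eta\log(1/\eta)(1+D).
  \]
  For any given $\gamma>0$, this is positive when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm surfaces}]
  Every rational surface is obtained by finitely many point blow-ups from
  $\mathbb{CP}^2$, $\mathbb{CP}^1\times\mathbb{CP}^1$ or $\mathbb{F}_k$ with
  $k\geqslant2$, see \cite{beauville}. The first two are Fano. So (a) implies
  (b) by Lemma \ref{lm hirzebruch} and Theorem \ref{thm main}. Clearly (b)
  implies (c), and (c) implies (d).

  Assume (d). By Proposition \ref{prop rc}, $X$ is projective and has no
  non-zero holomorphic $1$-form. It also has no non-zero section of
  $K_X^{\otimes2}\subset(\Omega^1_X)^{\otimes4}$. Castelnuovo's criterion
  \cite{beauville} shows that $X$ is rational.
\end{proof}

\section{Pointwise curvature bounds}\label{sec pointwise}

We combine Theorem \ref{thm main} with two known constructions: a conformal
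change by the eigenfunction (cf. \cite{CMT}) and a warped product (cf.
\cite{lott}).

\begin{proof}[Proof of Theorem \ref{thm pointwise}]
  We may assume that $n\geqslant4$, since otherwise there is no center of
  codimension at least four and $X=M$. Given $k>0$, set
  \[
    \gamma=\frac{k}{(n-2)(n-2+k)} .
  \]
  By Theorem \ref{thm main}, there are a metric $g$ and a smooth function $u>0$
  on $X$ with $-\gamma u^{-1}\Delta_gu+\Ric_g>0$. Let
  \[
    w=\gamma\log u,\qquad\tilde g=e^{2w}g,\qquad\psi=(n-2)w .
  \]
  With derivatives on the right taken with respect to $g$, we have
  \begin{align*}
    \Ric_{\tilde g}(\cdot,\cdot)&=\Ric_g(\cdot,\cdot)
      -(n-2)(\nabla^2w-\dd w\otimes\dd w)-(\Delta_gw+(n-2)|\nabla w|^2)g,\\
    \nabla^2_{\tilde g}\psi&=(n-2)(\nabla^2w-2\,\dd w\otimes\dd w+|\nabla w|^2g).
  \end{align*}
  Also $\Delta_gw=\gamma u^{-1}\Delta_gu-\gamma^{-1}|\nabla w|^2$. By the choice
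  of $\gamma$,
  \begin{align*}
    \Ric_{\tilde g}(\cdot,\cdot)+\nabla^2_{\tilde g}\psi
      -\tfrac1k\,\dd\psi\otimes\dd\psi
    &=\Ric_g(\cdot,\cdot)-(\Delta_gw)g-\gamma^{-1}\dd w\otimes\dd w\\
    &\geqslant(-\gamma u^{-1}\Delta_gu+\Ric_g)g>0 .
  \end{align*}
  This proves (a).

  Now let $k\geqslant2$ be an integer, and let $h=\epsilon e^{-\psi/k}$.
  Consider the metric $\tilde g+h^2g_{S^k}$ on $X\times S^k$. The mixed
  components of its Ricci tensor vanish. On $TX$ the Ricci tensor is
  \[
    \Ric_{\tilde g}(\cdot,\cdot)-kh^{-1}\nabla^2_{\tilde g}h
    =\Ric_{\tilde g}(\cdot,\cdot)+\nabla^2_{\tilde g}\psi
    -\tfrac1k\,\dd\psi\otimes\dd\psi>0 .
  \]
  On unit vectors tangent to $S^k$ it equals
  \[
    \frac{k-1}{h^2}-\frac{\Delta_{\tilde g}h}{h}
    -(k-1)\frac{|\nabla h|_{\tilde g}^2}{h^2}.
  \]
  The last two terms do not depend on $\epsilon$. So this is positive for small
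  $\epsilon$, which proves (b).
\end{proof}

\appendix

\section{Curvature of Calabi metrics}\label{app calabi}

\subsection{Ricci curvature}

We prove Lemma \ref{lm calabi}. We have $\dd\sigma=2\omega_{FS}$, and for any
function $G$ of $s=\log|z|$,
\begin{equation}\label{eq ddbar}
  \tfrac i2\partial\bar\partial G=\tfrac14\,\dd(G_s\,\sigma).
\end{equation}
By \eqref{eq s}, $g_P=f^2P(\dd s^2+\sigma^2)+f^2g_{FS}$. This metric is
Hermitian, and its fundamental form
\[
  \omega_P=f\,\dd f\wedge\sigma+f^2\omega_{FS}=\tfrac12\,\dd(f^2\sigma)
\]
is closed. By \eqref{eq ddbar}, a function $G=\Phi(e^{2s})$ is a potential when
$G_s=2f^2$, that is, when $t\Phi'(t)=f^2$.

The volume form is
\[
  f^{2m-1}\dd f\wedge\dd\mathrm{vol}_{S^{2m-1}}
  =f^{2m}P\,\dd s\wedge\dd\mathrm{vol}_{S^{2m-1}} .
\]
Its ratio to the Euclidean volume form is $V=f^{2m}Pe^{-2ms}$. Since
$\partial_s=fP\,\partial_f$, we have $-(\log V)_s=2m(1-P)-fP'=\Theta$. By
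\eqref{eq ddbar}, the Ricci form is
\[
  -i\partial\bar\partial\log V=\tfrac12\,\dd(\Theta\sigma)
  =\frac{\Theta'}{2f}\,f\,\dd f\wedge\sigma+\frac{\Theta}{f^2}\,f^2\omega_{FS}.
\]
Comparing with $\omega_P$ gives the eigenvalues of the Ricci tensor.

\subsection{Closing the ends}

The quotient $(\mathbb{C}^m\setminus\{0\})/\mathbb{Z}_k$ is the complement of
the zero section in $\mathcal O(-k)\to\mathbb{CP}^{m-1}$, with squared fiber
norm $e^{2ks}$. Suppose that $P(f_0)=0$ and $f_0P'(f_0)=2k$. By \eqref{eq s},
\[
  2ks=\log(f-f_0)+\text{a smooth function of }f
\]
for $f>f_0$ close to $f_0$. Hence $f$ is a smooth function of $e^{2ks}$, with
positive derivative at $0$. Up to a constant, the potential is $2f_0^2s$ plus a
smooth function of $e^{2ks}$ with positive derivative at $0$. So $g_P$ extends
to a K\"ahler metric across the zero section.

If $P(f_1)=0$ and $f_1P'(f_1)=-2k$, the same argument with $e^{-2ks}$ extends
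$g_P$ across the section at infinity. For $m=2$, $f_0=1$ and $f_1=2$, these are
the conditions \eqref{eq boundary}, and the resulting surface is
$\mathbb{F}_k$.

\end{document}
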